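\documentclass[letterpaper,12pt]{article}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\snd}{\mathrm{[2nd]}}
\newcommand{\mx}{\mathrm{[max]}}

\begin{document}

\title{\Large A Short Proof of Yao's $n$-to-$1$ Bidder Reduction\\ and its Consequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Yao's theorem that, for $n$ additive bidders and $k$ independent items, the better of the \emph{Best-Guess} reduction and the second-price auction earns a constant fraction of the optimal dominant-strategy revenue. The proof has two steps: a pointwise bound on the payment of one bidder, and a first-passage argument for sums of independent random variables. It uses no duality, core-tail decomposition or variance estimate. The mechanisms and hypotheses are Yao's, so the distributions are arbitrary and the bidders may be correlated. His factors $9$ for Best-Guess and $69$ for its deterministic version both become $6$. The same two steps also yield his comparison of Bayesian with dominant-strategy revenue, and his revenue formula for i.i.d.\ values.
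\end{abstract}

\section{Introduction}

Suppose that $k$ items are for sale to $n$ bidders with additive valuations, and that the seller knows only the distribution of the values. For one item and independent bidders, the best truthful auction was found by Myerson \cite{Myerson}. For several items the best auction may need lotteries, and one asks how much is lost by using a simple deterministic auction instead.

Yao \cite{Yao} showed that only a constant factor is lost when the items are independent. His \emph{Best-Guess} reduction deals with each bidder separately, and sells him only items on which he outbids everyone else. The mechanism is simple, but its analysis is long. It passes through several modified distributions, prunes and discounts an optimal menu to prove a \emph{$\beta$-Exclusion Theorem}, and then invokes the $1$-bidder theorem of Babaioff et al.\ \cite{BILW} to obtain a deterministic mechanism. Is there a direct argument?

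In this paper we replace that chain, including the theorem of \cite{BILW}, by two short lemmas. Call the excess of a bidder's value over the best rival bid his \emph{surplus} on an item. First, apart from a term covered by the second-price auction, what he pays is at most what item prices collect plus the sum $W$ of all his surpluses except the largest. Second, if $T$ is his total surplus, then
\[\Pr\{W>2t\}\leq \Pr\{T>t\}^2,\]
because the running sum of the surpluses has to climb more than $t$ twice. If no entry fee earns more than $\rho$, the right side is at most $(\rho/t)^2$, and integration gives $E(W)\leq 4\rho$. We derive all five main theorems of \cite{Yao} from these two lemmas, and rely on no outside result about auctions.

{\it Related Work:} The study of simple mechanisms for one additive bidder began with Hart and Nisan \cite{HN}. The first constant factor for general independent items \cite{BILW} used the core-tail decomposition of Li and Yao \cite{LY}. For $n$ bidders, the simplest earlier proof known to us is that of Cai, Devanur and Weinberg \cite{CDW}, which gives a factor $8$ against the Bayesian optimum when all $nk$ values are independent. It discretizes the values, constructs a dual flow, and splits the resulting bound into several terms, among them a tail and a core that is handled through its variance. For one bidder the factor has recently dropped to $3.52$ (Cai et al.\ \cite{Cai26}), $1+\pi^2/6$ (Huang \cite{Huang}) and $2.5$ (Giannakopoulos and Hahn \cite{GH}), all better than what we obtain in that case. Huang's proof is the closest to ours, as it also avoids duality and the core-tail decomposition. It caps the menu, bounds the variation of total value minus utility by a sum of one-coordinate variations, charges these to unallocated value and item revenues, and removes the cap by a limit. Here a pointwise inequality does the job, with no variation bound, cap or limit. Note also that inserting a better $1$-bidder theorem into Yao's proof would still leave the $\beta$-Exclusion Theorem to be proved.

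Our ingredients have precedents. The idea of exempting the item of largest surplus is from \cite{CDW}, and the case $\beta=0$ of Lemma \ref{pay} follows from their bound (see \cite{Cai26}\cite{GH}). We prove that lemma by freezing all items but one, as in \cite{HN}\cite{Huang}. The first-passage argument in Lemma \ref{pass} is the classical one behind the Hoffmann-J{\o}rgensen inequality \cite{HJ} (see also \cite{KN}). The short steps from one bidder to $n$ bidders in Sections 5 and 6 are Yao's, in the spirit of Ronen's lookahead auction \cite{Ronen}, and we reprove them in full. Our contribution is to observe that the first-passage argument does all the work of the core-tail analysis, and that it applies directly to Yao's adjusted revenue.

\section{Preliminaries}

\subsection{Model and Notation}

We follow the notation of \cite{Yao}. The matrix $x=(x_i^j)$, where $x_i^j$ is the value of bidder $i$ for item $j$, has distribution $\cF$ on $[0,\infty)^{nk}$. Its $i$th row is $x_i$, and the other rows form $x_{-i}$. The items are \emph{independent} if the columns are, in which case we write $\cF=\cF^1\times\cdots\times\cF^k$. Let $x^{j\mx}$ and $x^{j\snd}$ be the largest and second largest entries of column $j$, and let $B(x_{-i})$ be the vector with entries $B^j(x_{-i})=\max_{i'\neq i}x_{i'}^j$. For $n=1$ we take $x^{j\snd}=B^j=0$.

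A \emph{mechanism} consists of measurable allocation probabilities $q_i^j(x)\geq 0$ with $\sum_i q_i^j(x)\leq 1$, and real payments $s_i(x)$, defined for all $x\in[0,\infty)^{nk}$. A bidder's utility is the expected value of his allocation minus his payment. The mechanism is \emph{DSIR-DSIC} if, for every $x_{-i}$, a truthful report gives bidder $i$ nonnegative utility and no other report gives more. It is \emph{BIR-BIC} if the same holds on average over $x_{-i}$. For one bidder the two conditions are called IR and IC. The supremum of $E(\sum_i s_i(x))$ is denoted by $REV(\cF)$ over DSIR-DSIC mechanisms, by $DREV(\cF)$ over the deterministic ones among them, and by $REV_{\text{Bayesian}}(\cF)$ over BIR-BIC mechanisms.

Running a second-price auction for each item, with ties broken by index, is deterministic and DSIR-DSIC. It earns $V(\cF)=E(\sum_j x^{j\snd})$. For a random variable $Z\geq 0$, the best revenue from a posted price is
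\[\rho(Z)=\sup_{w\geq 0}\,w\Pr\{Z\geq w\}.\]
Revenues may be infinite. We need no moment assumptions, since payments will be bounded pointwise by sums of nonnegative terms.

\subsection{One Bidder with Thresholds}

Let one bidder have values $z\sim\cL$ on $[0,\infty)^k$, and fix thresholds $\beta\in[0,\infty)^k$. Put
\[y^j=\max\{z^j-\beta^j,0\},\qquad T=\sum_j y^j,\qquad W=T-\max_j y^j,\]
and let $R^j=\sup_{p\geq\beta^j}p\Pr\{z^j>p\}$. The next two definitions are from \cite{Yao}.

\begin{defi} The \textbf{$\beta$-adjusted payment} of a mechanism $(q,s)$ is
\[s(z,\beta)=s(z)-\sum_{j:\,z^j\leq\beta^j}z^jq^j(z),\]
and $REV^A(\cL,\beta)$ is the supremum of its expectation over IR-IC mechanisms. A mechanism is \textbf{$\beta$-exclusive} if $z^j\leq\beta^j$ implies $q^j(z)=0$. The supremum of the revenue over $\beta$-exclusive IR-IC mechanisms is $REV^X(\cL,\beta)$.
\end{defi}

\begin{defi} For $w\geq 0$, the mechanism $M_{\beta,w}$ sells the set $J=\{j\,|\,z^j>\beta^j\}$ at price $w+\sum_{j\in J}\beta^j$ if $T\geq w$, and otherwise sells and charges nothing. \textbf{$\beta$-Bundling} is the best, for $\cL$, of the mechanisms $M_{\beta,w}$ with $w\geq 0$ and $M_{\overline\beta,0}$ with $\overline\beta\geq\beta$. Its revenue is $Bund(\cL,\beta)$.\footnote{As in \cite{Yao}, a supremum that is not attained is approached to any desired accuracy. By one-sided continuity, rational $w$ and rational $\overline\beta-\beta$ suffice, so the choice can be made measurably in $(\cL,\beta)$.}
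\end{defi}

The mechanism $M_{\beta,w}$ makes the bidder's best choice when he may either leave, or pay an entry fee $w$ and buy items at prices $\beta$. Hence $\beta$-Bundling is IR-IC, deterministic and $\beta$-exclusive. The best $M_{\overline\beta,0}$ earns $\sum_jR^j$, and $M_{\beta,w}$ earns at least $w\Pr\{T\geq w\}$. Also $s(z,\beta)=s(z)$ for a $\beta$-exclusive mechanism. Therefore
\begin{equation}\label{easy}
\max\Big\{\sum_jR^j,\ \rho(T)\Big\}\leq Bund(\cL,\beta)\leq REV^X(\cL,\beta)\leq REV^A(\cL,\beta).
\end{equation}

\section{Main Results}

Our first theorem says that the two ends of Eq.~\ref{easy} are within a factor $5$.

\begin{theo}\label{one} For any $\cL=L^1\times\cdots\times L^k$ and $\beta\in[0,\infty)^k$,
\[REV^A(\cL,\beta)\leq\sum_jR^j+4\rho(T)\leq 5\,Bund(\cL,\beta).\]
\end{theo}

By Eq.~\ref{easy}, this contains both the $\beta$-Exclusion Theorem $REV^A\leq 8\,REV^X$ and the bound $REV^X\leq 8.5\,Bund$ \cite[Theorems 1 and 6.1]{Yao}. We now recall the reduction.

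\begin{center}
\fbox{\begin{minipage}{0.85\textwidth}
\textbf{\emph{Best-Guess Reduction}} \cite{Yao}
\vskip 6pt
For each bidder $i$, let $\cL$ be the distribution of $x_i$ given $x_{-i}$, and let $\beta=B(x_{-i})$. Run on $x_i$ a $\beta$-exclusive IR-IC mechanism chosen for $\cL$.
\end{minipage}}
\end{center}

An item can go only to a bidder who strictly outbids all others, and a bidder's report has no effect on the mechanism he faces. The reduction is thus feasible and DSIR-DSIC. Its revenue is written $BGR(\cF)$ if the chosen mechanisms are optimal, and $BGR_\alpha(\cF)$ if they are \emph{$\alpha$-approximate}, that is, each earns at least $REV^X(\cL,\beta)/\alpha$. Choosing $\beta$-Bundling gives the \emph{Deterministic Best-Guess Reduction}, with revenue
\[DBGR(\cF)=\sum_iE_{x_{-i}}\big(Bund(x_i|x_{-i},\,B(x_{-i}))\big).\]
Eq.~\ref{easy} gives $DBGR(\cF)\leq BGR(\cF)$ and $DBGR(\cF)\leq\alpha\,BGR_\alpha(\cF)$. The main theorem follows.

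\begin{theo}\label{main} If $\cF=\cF^1\times\cdots\times\cF^k$, then $REV(\cF)\leq 5\,DBGR(\cF)+V(\cF)$.
\end{theo}

\noindent\textbf{Corollary.} For any such $\cF$:

(a) $\max\{BGR(\cF),V(\cF)\}\geq\frac16REV(\cF)$;

(b) $\max\{BGR_\alpha(\cF),V(\cF)\}\geq\frac1{5\alpha+1}REV(\cF)$;

(c) the Deterministic Best-Guess Reduction is $5$-approximate;

(d) $DREV(\cF)\geq\max\{DBGR(\cF),V(\cF)\}\geq\frac16REV(\cF)$.
\vskip 6pt

These are Theorems 2 and 3 of \cite{Yao} and their corollaries, where the respective constants are $9$, $8\alpha+1$, $8.5$ and $69$. Their proof is complete at the end of Section 5. The last two sections give the two further applications in \cite{Yao}. The first was proved there with $9\,REV(\cF)$ on the right.

\begin{theo}\label{bayes} If all $nk$ values are independent, then $REV_{\text{Bayesian}}(\cF)\leq 6\,DREV(\cF)$.
\end{theo}

The second concerns Yao's \emph{Second-Price Bundling}. This mechanism fixes $w\geq0$ and reserves each item for a highest bidder, with ties broken at random. Bidder $i$ may then buy his whole reserved set $J_i$ for $w+\sum_{j\in J_i}x^{j\snd}$, and does so when indifferent. Let $SPB(\cF)$ be the supremum of its revenue over $w$.

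\begin{theo}\label{iid} Let all $nk$ values be i.i.d.\ with distribution function $F$. Put\footnote{This is the $r$ of the abstract and Section 9 of \cite{Yao}. The exponent $n$ is missing from the statement of Theorem 5 there.} $r=\sup_{t\geq0}t(1-F(t)^n)$, $m=\lceil k/n\rceil$ and $A=r+\int_0^{mr}(1-F(t)^n)\ud t$. Then Second-Price Bundling is DSIR-DSIC, and
\[\tfrac1{41}\,kA\leq SPB(\cF)\leq REV(\cF)\leq 4kA.\]
\end{theo}

\section{Theorem 1: Dropping the Largest Surplus}

Theorem \ref{one} follows at once from Eq.~\ref{easy} and the two lemmas below.

\begin{lemm}\label{pay} If $\cL=L^1\times\cdots\times L^k$, then $REV^A(\cL,\beta)\leq\sum_jR^j+E(W)$.
\end{lemm}

\noindent\textbf{Proof.} Let $(q,s)$ be IR-IC, with utility $u(z)=\sum_jz^jq^j(z)-s(z)\geq0$. Write $z^{-j}$ for the values of the items other than $j$. If $z^j>\beta^j$, put
\[d^j=u(z)-u(\beta^j,z^{-j}),\qquad \sigma^j=z^jq^j(z)-d^j,\]
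and otherwise put $d^j=\sigma^j=0$. By IR, $d^j\leq u(z)$. By IC, $d^j\leq y^j$, since a bidder with values $(\beta^j,z^{-j})$ could report $z$. Use the first bound for an item of largest surplus and the second for all other items. This gives
\begin{equation}\label{point}
s(z,\beta)=\sum_j\sigma^j+\sum_jd^j-u(z)\leq\sum_j\sigma^j+W.
\end{equation}

It remains to show $E(\sigma^j)\leq R^j$, which is the standard one-item argument \cite{Myerson}. Fix $z^{-j}$; by independence $z^j$ still has distribution $L^j$. Let $g(t)=q^j(t,z^{-j})$. For $t<t'$, IC gives
\[(t'-t)g(t)\leq u(t',z^{-j})-u(t,z^{-j})\leq(t'-t)g(t').\]
So $g$ is nondecreasing and $u(\cdot,z^{-j})$ is an integral of $g$. Let $p_v=\inf\{t>\beta^j\,|\,g(t)>v\}$. For $z^j>\beta^j$ we have
\[d^j=\int_{\beta^j}^{z^j}g(t)\ud t=\int_0^{g(z^j)}(z^j-p_v)\ud v,\qquad\text{hence}\qquad\sigma^j=\int_0^{g(z^j)}p_v\ud v.\]
As $v<g(z^j)$ implies $z^j\geq p_v$, it follows (with $\infty\cdot0=0$) that
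\[E(\sigma^j\,|\,z^{-j})\leq\int_0^1p_v\Pr\{z^j>\beta^j,\ z^j\geq p_v\}\ud v.\]
The integrand is at most $R^j$: in the definition of $R^j$ take $p=\beta^j$ if $p_v=\beta^j$, and let $p$ increase to $p_v$ otherwise. \qed

\begin{lemm}\label{pass} Let $y^1,\dots,y^k$ be any independent nonnegative random variables, $T=\sum_jy^j$ and $W=T-\max_jy^j$. Then $E(W)\leq4\rho(T)$.
\end{lemm}

\noindent\textbf{Proof.} Fix $t>0$. The event $T>t$ is the disjoint union of the events
\[C_j=\{y^1+\cdots+y^{j-1}\leq t<y^1+\cdots+y^j\},\qquad 1\leq j\leq k.\]
Suppose $W>2t$. Then some $C_j$ occurs. The terms other than $y^j$ sum to at least $W$, and those before $y^j$ sum to at most $t$, so $y^{j+1}+\cdots+y^k>t$. This last event is independent of $C_j$ and has probability at most $\Pr\{T>t\}$. Thus
\[\Pr\{W>2t\}\leq\sum_j\Pr(C_j)\Pr\{T>t\}=\Pr\{T>t\}^2.\]
Since $\Pr\{T>t\}\leq\rho(T)/t$,
\[E(W)=2\int_0^\infty\Pr\{W>2t\}\ud t\leq2\int_0^\infty\min\Big\{1,\frac{\rho(T)^2}{t^2}\Big\}\ud t=4\rho(T).\]
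This proves the lemma, and with it Theorem \ref{one}. \qed

\section{Proof of Theorem 2}

Take any DSIR-DSIC mechanism, and fix $i$ and $x_{-i}$. As a function of $x_i$, the pair $(q_i,s_i)$ is an IR-IC mechanism for one bidder. For any thresholds $\beta$, its adjusted payment satisfies
\begin{equation}\label{split}
s_i(x)=s_i(x,\beta)+\sum_{j:\,x_i^j\leq\beta^j}x_i^jq_i^j(x).
\end{equation}
Choose $\beta=B(x_{-i})$. As the columns of $x$ are independent, $x_i|x_{-i}$ is a product distribution, so Theorem \ref{one} applies to it. The first terms of Eq.~\ref{split}, summed over $i$, therefore have expectation at most $5\,DBGR(\cF)$. In the second term, $x_i^j\leq B^j(x_{-i})$ implies $x_i^j\leq x^{j\snd}$. Since $\sum_iq_i^j(x)\leq1$, the second terms sum to at most $\sum_jx^{j\snd}$, whose expectation is $V(\cF)$. This proves Theorem \ref{main}. \qed

Parts (a), (b) and (d) of the Corollary follow from Theorem \ref{main} and the two inequalities just before it. Part (c) is Theorem \ref{one} with Eq.~\ref{easy}, applied to $x_i|x_{-i}$.

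\section{Comparison with Bayesian Revenue}

To prove Theorem \ref{bayes}, take any BIR-BIC mechanism, and let $\bar q_i(x_i)$ and $\bar s_i(x_i)$ be the averages of $q_i$ and $s_i$ over $x_{-i}$. They form an IR-IC mechanism for one bidder. Apply Theorem \ref{one} to it with $\beta=B(x_{-i})$, and average over $x_{-i}$, which is independent of $x_i$. Summing over $i$, we obtain
\[\sum_iE(\bar s_i(x_i))\leq5\,DBGR(\cF)+\sum_{i,j}E_{x_i}\Big(\bar q_i^j(x_i)\;x_i^j\Pr_{x_{-i}}\{B^j(x_{-i})\geq x_i^j\}\Big).\]
We have $t\Pr\{B^j(x_{-i})\geq t\}\leq\rho(x^{j\mx})$ for all $t\geq 0$, and $\sum_iE(\bar q_i^j(x_i))\leq1$. So the last sum is at most $\sum_j\rho(x^{j\mx})$. This is the revenue from posting the best single price for each item and serving the bidders in a fixed order, which is deterministic and DSIR-DSIC. The right side is thus at most $6\,DREV(\cF)$. \qed

\section{Revenue Formula for I.I.D.\ Values}

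We prove Theorem \ref{iid}. The upper bound uses Lemma \ref{pay}, and the lower bound uses Lemma \ref{pass}. We may assume $r>0$, since otherwise all values vanish almost surely.

\subsection{The Upper Bound}

Assume $r<\infty$, and give every bidder and item the threshold $c=2mr$. For $t\geq c$ we have $1-F(t)^n\leq r/t\leq\frac12$, and so
\[n(1-F(t))\leq-\ln (F(t)^n)\leq2r/t.\]
Hence $R^j\leq2r/n$. Pairing each surplus with the largest one shows $W\leq\sum_{j<l}\min\{y^j,y^l\}$, so
\[E(W)\leq\frac{k^2}2\int_c^\infty\Big(\frac{2r}{nt}\Big)^2\ud t=\frac{k^2r}{n^2m}\leq\frac{kr}n.\]
By Lemma \ref{pay}, the first terms of Eq.~\ref{split}, summed over $i$, have expectation at most $3kr$. The second terms sum to at most $\sum_j\min\{x^{j\mx},c\}$. Therefore
\[REV(\cF)\leq3kr+k\int_0^{2mr}(1-F(t)^n)\ud t\leq4kA,\]
because the integral from $mr$ to $2mr$ is at most $r\ln2$.

\subsection{The Revenue of Second-Price Bundling}

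Let $y_i^j=\max\{x_i^j-B^j(x_{-i}),0\}$, $T_i=\sum_jy_i^j$ and $W_i=T_i-\max_jy_i^j$. Whatever bidder $i$ reports, he either leaves or buys some set $J$ for $w+\sum_{j\in J}B^j(x_{-i})$. His utility is thus at most $\max\{T_i-w,0\}$, and truthful reporting attains this. So the mechanism is DSIR-DSIC, and he buys exactly when $T_i\geq w$.

Write $S=SPB(\cF)$. Taking $w=0$ gives $V(\cF)\leq S$. As the $T_i$ are identically distributed, the fees alone give $\sum_i\rho(T_i)\leq S$. For each $i$ the variables $y_i^1,\dots,y_i^k$ depend on different columns, so Lemma \ref{pass} applies without any conditioning, and $\sum_iE(W_i)\leq4S$.

For each $j$, at most one $y_i^j$ is positive, and $x^{j\mx}=x^{j\snd}+\sum_iy_i^j$. If $x^{j\mx}>2t$, then $x^{j\snd}>t$ or some $y_i^j>t$. Setting aside the largest surplus of each bidder, we get
\[t\cdot|\{j\,|\,x^{j\mx}>2t\}|\leq\sum_jx^{j\snd}+\sum_iW_i+t\cdot|\{i\,|\,T_i>t\}|.\]
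Taking expectations and then the supremum over $t>0$ gives $kr/2\leq S+4S+S$, that is, $kr\leq12S$. Likewise, since at most $\min\{n,k\}$ bidders have a positive surplus,
\[\sum_j\min\{x^{j\mx},mr\}\leq\sum_jx^{j\snd}+\sum_iW_i+mr\min\{n,k\}.\]
Here $m\min\{n,k\}\leq2k$, so $k\int_0^{mr}(1-F(t)^n)\ud t\leq5S+2kr$. Altogether $kA\leq5S+3kr\leq41S$, which proves Theorem \ref{iid}. \qed

\begin{thebibliography}{99}

\bibitem{BILW} M. Babaioff, N. Immorlica, B. Lucier and S. M. Weinberg. A simple and approximately optimal mechanism for an additive buyer. In \emph{FOCS}, 2014. arXiv:1405.6146.

\bibitem{CDW} Y. Cai, N. R. Devanur and S. M. Weinberg. A duality-based unified approach to Bayesian mechanism design. In \emph{STOC}, 2016. Full version arXiv:1812.01577.

\bibitem{Cai26} Y. Cai et al. Improved revenue guarantees for selling separately and bundling. Preprint, 2026. Cited as described in \cite{GH} and \cite{Huang}.

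\bibitem{GH} Y. Giannakopoulos and J. Hahn. On the power of determinism in multi-item auctions. arXiv:2609.35711, version of November 2026.

\bibitem{HN} S. Hart and N. Nisan. Approximate revenue maximization with multiple items. In \emph{EC}, 2012. arXiv:1204.1846.

\bibitem{HJ} J. Hoffmann-J{\o}rgensen. Sums of independent Banach space valued random variables. \emph{Studia Mathematica}, 52:159--186, 1974.

\bibitem{Huang} Y. Huang. A Bulow--Klemperer theorem for bundling and improved approximation bounds for simple auctions. arXiv:2610.24973, 2026.

\bibitem{KN} M. J. Klass and K. Nowicki. An improvement of Hoffmann-J{\o}rgensen's inequality. \emph{Annals of Probability}, 28(2):851--862, 2000.

\bibitem{LY} X. Li and A. C. Yao. On revenue maximization for selling multiple independently distributed items. \emph{Proceedings of the National Academy of Sciences}, 110(28):11232--11237, 2013.

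\bibitem{Myerson} R. B. Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 6(1):58--73, 1981.

\bibitem{Ronen} A. Ronen. On approximating optimal auctions. In \emph{EC}, 2001.

\bibitem{Yao} A. C. Yao. An $n$-to-$1$ bidder reduction for multi-item auctions and its applications. In \emph{SODA}, 2015. arXiv:1406.3278.

\end{thebibliography}

\end{document}
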